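\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\II}{II}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title[Sharp area bounds for free boundary minimal surfaces]{Sharp Area Bounds for Free Boundary Minimal Surfaces under a Lower Bound on the Boundary Mean Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^3$ be compact, with nonnegative Ricci curvature and strictly convex boundary of mean curvature at least $2$, and suppose that its interior domains satisfy the isoperimetric inequality of a Euclidean half-space. We prove that the least area free boundary minimal surface of $M$ has area at most $\pi$, with equality only for the Euclidean unit ball. We also show that the isoperimetric profile of $M$ is at most that of the ball. For domains in $\R^3$ we dispense with convexity: a mean curvature bound alone gives sharp length and area bounds for all free boundary minimal disks of index at most one and all free boundary stable CMC disks.
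\end{abstract}

\maketitle

\section{Introduction}

On a closed surface with Gaussian curvature at least one, simple closed geodesics have length at most $2\pi$, and only the round sphere attains this value. This is Toponogov's theorem \cite{Toponogov}. Its counterpart for closed $3$-manifolds is due to Marques and Neves \cite{MN}: in a $3$-sphere with positive Ricci curvature and scalar curvature $R\ge6$, the least area of an embedded minimal sphere is at most $4\pi$, again with rigidity.

For manifolds with boundary, Ambrozio \cite{Ambrozio} treated area-minimizing disks, and Mendes \cite{Mendes} took up the unstable case, whose model is the equatorial disk of the unit ball $\bar B^3$. Let $\II$ be the second fundamental form of $\partial M$ and $H$ its trace, so that $\II=1$ and $H=2$ for $\bar B^3$. Assuming $\Ric\ge0$ and $\II\ge1$, Mendes bounded the boundary length of a free boundary minimal surface of index one by $2\pi(g+r)$, where $g$ is the genus and $r$ the number of boundary curves. For disks in Euclidean domains he deduced that the area is at most $\pi$. The length estimate was later joined to min-max theory.

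\begin{theorem}[Mazet--Mendes, \cite{MM}]
In a Riemannian $3$-ball with $\Ric\ge0$ and $\II\ge1$ there is a free boundary minimal disk of least area. It has index one and boundary length at most $2\pi$, with equality only for $\bar B^3$.
\end{theorem}

A full analogue of the Marques--Neves theorem should bound the \emph{area}, and the problem of estimating it is raised in \cite{MM}. There the bound $\pi$ is obtained when the sectional curvature is nonnegative and $\II\ge1$. Both hypotheses enter through the Hessian of the distance to $\partial M$, which the Ricci curvature does not control.

We prove a sharp area bound that assumes no sign for the sectional curvature and replaces $\II\ge1$ by a bound on the trace of $\II$. Write $|E|$ for the volume of $E\subset M$ and $P(E)$ for its perimeter in the interior of $M$. We need the noncollapsing condition
\begin{equation}\tag{$\star$}
P(E)^3\ge18\pi|E|^2\quad\text{for every smooth domain $E$ with }\bar E\cap\partial M=\emptyset .
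\end{equation}
The constant is half the Euclidean one, so $(\star)$ is not a perturbative assumption. It holds for every domain in a complete $3$-manifold with $\Ric\ge0$ and asymptotic volume ratio at least $1/2$, by \cite{Brendle}. It also holds for every metric $g$ on a Euclidean domain with $g_{\rm euc}\le g\le2^{1/3}g_{\rm euc}$.

\begin{theorem}[Theorem \ref{thm.width}]\label{intro.width}
Let $M^3$ be a compact connected Riemannian manifold with nonempty boundary, satisfying $\Ric\ge0$, $\II>0$, $H\ge2$ and $(\star)$. A properly embedded free boundary minimal surface $\Sigma$ of least area in $M$ satisfies
\[
A(\Sigma)\le\pi,
\]
and equality holds if and only if $M$ is isometric to $\bar B^3$.
\end{theorem}

By a theorem of Z.~Wang \cite{Wang}, the least area is attained by a surface of index one, and it equals the Almgren--Pitts width. Thus Theorem \ref{intro.width} is a sharp upper bound for that width. The same method controls the isoperimetric profile $I_M(v)=\inf\{P(E):|E|=v\}$.

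\begin{theorem}[Corollary \ref{cor.profile}]
Under the same hypotheses, $I_M(v)\le I_{\bar B^3}(\min\{v,2\pi/3\})$ for $0<v<|M|$. In particular, every isoperimetric surface in $M$ has area at most $\pi$.
\end{theorem}

In Euclidean space convexity can be dropped altogether. The next result extends \cite[Theorem 1.5]{Mendes} from $\II\ge1$ to $H\ge2$.

\begin{theorem}[Theorem \ref{thm.disk}]\label{intro.disk}
Let $\Omega\subset\R^3$ be a smooth bounded domain with $H\ge2$. Every properly embedded free boundary minimal disk $\Sigma\subset\bar\Omega$ of index at most one satisfies
\[
L(\partial\Sigma)\le2\pi\quad\text{and}\quad A(\Sigma)\le\pi .
\]
If $A(\Sigma)=\pi$, then $\Omega$ is a unit ball.
\end{theorem}

The proof of Theorem \ref{intro.width} does not examine the minimal surface itself. We slide the isoperimetric profile of a ball until it touches the sets that can be reached from $\emptyset$ with perimeter below the width. This produces a CMC surface satisfying a nonlocal stability inequality. Such comparisons for the usual profile go back to Bavard and Pansu \cite{BP} and Bray \cite{Bray}; see \cite{SZ,BR} for convex boundaries. They rely on the constant test function, which is not sharp for the ball. We use instead a function that is affine in the area enclosed by the curves parallel to $\partial\Sigma$. Combining functions of the distance with the Gauss--Bonnet theorem is an idea of Pogorelov \cite{Pogorelov}, developed in \cite{Castillon}.

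Theorem \ref{intro.width} falls short of a complete solution of the problem in \cite{MM} in two respects. We have not been able to remove $(\star)$; see Remark \ref{rem.star}. Also, we minimize over all topological types, and we do not claim that $\Sigma$ is a disk.

\section{Free boundary CMC surfaces with the area of a spherical cap}

Let $\Sigma$ be a compact two-sided surface in $M^3$ that meets $\partial M$ orthogonally along $\partial\Sigma$. We denote by $N$ its unit normal, by $S$ its second fundamental form, by $\mathring S$ the traceless part of $S$, and by $h=\operatorname{tr}S$ its mean curvature, which we assume constant. We write $K$ for the Gaussian curvature, $\kappa$ for the geodesic curvature of $\partial\Sigma$, $A=A(\Sigma)$ and $L=L(\partial\Sigma)$. The index form is
\[
\I(f)=\int_\Sigma\big(|\nabla f|^2-(\Ric(N,N)+|S|^2)f^2\big)-\int_{\partial\Sigma}\II(N,N)f^2 .
\]
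The Gauss equation and the identity $\II(N,N)=H-\kappa$ give
\begin{equation}\label{gauss}
\I(f)=\int_\Sigma\Big(|\nabla f|^2+Kf^2-\tfrac12(R+|\mathring S|^2)f^2-\tfrac34h^2f^2\Big)+\int_{\partial\Sigma}(\kappa-H)f^2 .
\end{equation}

Our models are the spherical caps that meet the boundary of the Euclidean ball of radius $1/\beta$ orthogonally. Let $\Phi_\beta(v)$ be the area of the cap that cuts off volume $v$. This function is the isoperimetric profile of the ball. It is smooth on $(0,2v_\beta)$, where $v_\beta=2\pi/(3\beta^3)$, and it attains its maximum $\pi/\beta^2$ at $v_\beta$. If $k\in(0,1]$ is the cosine of the angular radius of the cap, its mean curvature is $\Phi_\beta'$ and
\begin{equation}\label{model}
\Phi_\beta=\frac{2\pi k^2}{\beta^2(1+k)},\qquad
\Phi_\beta(\Phi_\beta')^2=8\pi(1-k),\qquad
\Phi_\beta''=-\frac{8\pi}{(2+k)\Phi_\beta^2}.
\end{equation}
The first two formulas are elementary, and the third follows from them since $\Phi_\beta''=\frac12\,d(\Phi_\beta')^2/d\Phi_\beta$. Integrating $(\Phi_\beta^{3/2})'=\sqrt{18\pi(1-k)}$ on $(0,v_\beta]$, we find
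\begin{equation}\label{small}
\Phi_\beta(v)^3<18\pi v^2,\qquad
\Phi_\beta(v)^{3/2}=\sqrt{18\pi}\,v\Big(1-\tfrac38\beta r+O(r^2)\Big),
\end{equation}
where $r=(3v/2\pi)^{1/3}\to0$ in the second formula.

Call a pair $(x,\sigma)\in[0,1]\times(0,1]$ \emph{admissible} if $\sigma=1$ or $x=0$. The following lemma supplies our test functions.

\begin{lemma}\label{lem.test}
Let $\Sigma$ be a compact connected orientable surface with nonempty boundary, and let $(x,\sigma)$ be admissible. There is a Lipschitz function $f:\Sigma\to[x,1]$, equal to $1$ on $\partial\Sigma$, such that
\[
\int_\Sigma f=\frac{\sigma A(1+x)}2,\qquad\int_\Sigma f^2=\frac{\sigma A(1+x+x^2)}3,
\]
and
\[
\int_\Sigma(|\nabla f|^2+Kf^2)+\int_{\partial\Sigma}\kappa\le2\pi\chi(\Sigma)x^2+\frac{(1-x)L^2}{\sigma A}.
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the distance to $\partial\Sigma$ and $T=\max\rho$. Let $a(t)$ be the area of the collar $C_t=\{\rho\le t\}$, let $\ell=a'$, and put
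\[
G(t)=\int_{\partial\Sigma}\kappa+\int_{C_t}K .
\]
We use the Fiala--Hartman inequality \cite{Hartman}, \cite[Chapter 4]{SST}: $\ell$ has bounded variation, $\ell(0^+)=L$, the set $C_t$ has piecewise smooth boundary for almost every $t$, and $\ell'\le2\pi\chi(C_t)-G(t)$ as distributions on $(0,T)$. Each component of $C_t$ meets both $\partial\Sigma$ and $\{\rho=t\}$. It therefore has at least two boundary curves, and $\chi(C_t)\le0$. Hence $(\ell^2)'\le-2G\ell$.

Put $c=(1-x)/(\sigma A)$ and define $t_0$ by $a(t_0)=\sigma A$. Let $F(t)=1-ca(t)$ for $t\le t_0$ and $F(t)=x$ for $t\ge t_0$, and set $f=F\circ\rho$. The function $a\circ\rho$ pushes the area measure forward to Lebesgue measure on $[0,A]$, which gives the two integrals. Since $G(T)=2\pi\chi(\Sigma)$, integrating by parts twice yields
\begin{align*}
\int_{\partial\Sigma}\kappa+\int_\Sigma Kf^2&=G(T)x^2+2c\int_0^{t_0}FG\ell\,dt\\
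&\le2\pi\chi(\Sigma)x^2-c\int_{(0,t_0)}F\,d(\ell^2)
\le2\pi\chi(\Sigma)x^2+cL^2-c^2\int_0^{t_0}\ell^3dt .
\end{align*}
By the coarea formula, $c^2\int_0^{t_0}\ell^3dt=\int_\Sigma|\nabla f|^2$.
\end{proof}

The boundary length of the surfaces we shall meet is unknown. The next lemma shows that $(x,\sigma)$ can be adapted to every value of it. For $k\in(0,1]$ and $\tau>0$, let
\[
D=x^2+\frac{(1-x)(1+k)\tau^2}{\sigma}-2k\tau-(1-k)\sigma(1+x+x^2)+\frac{\sigma^2(1+x)^2}{2+k}.
\]

\begin{lemma}\label{lem.alg}
For all $k$ and $\tau$ there is an admissible pair $(x,\sigma)$ with $D\le0$. When $k=1$ it can be chosen so that $\sigma\le\sqrt3\,\tau$ and
\[
D\le-c_0\,\tau\min\{1,(\tau-1)^2\}
\]
for an absolute constant $c_0>0$, with $\sigma=1$ and $x=(3\tau^2-1)/4$ for $\tau$ near $1$.
\end{lemma}

\begin{proof}
If $k\le(2+k)\tau^2\le2+3k$, take $\sigma=1$ and $x=\frac{(2+k)\tau^2-k}{2(1+k)}\in[0,1]$. Then
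\begin{align*}
-4D&=(2+k)\tau^4-(4+6k)\tau^2+8k\tau+2-3k\\
&=(\tau-1)^2\big[(2+k)(\tau^2+2\tau)+2-3k\big],
\end{align*}
and the bracket is at least $2(2+k)\tau$.

If $(2+k)\tau^2>2+3k$, take $x=\sigma=1$. Then $D=k\big(\frac{4+3k}{2+k}-2\tau\big)$, which is negative because $(4+3k)^2<4(2+k)(2+3k)$.

If $(2+k)\tau^2<k$, take $x=0$ and $\sigma=\tau\sqrt{(2+k)/k}<1$. Then
\[
D\le\frac{\sigma}{2+k}\Big(2k\big(k+1-\sqrt{k^2+2k}\big)-1\Big)<0,
\]
since $k+1-\sqrt{k^2+2k}=(k+1+\sqrt{k^2+2k})^{-1}<1/(2k)$.

The assertions for $k=1$ are read off from these three formulas.
\end{proof}

\begin{proposition}\label{prop.cap}
Let $M^3$ be orientable with $R\ge0$ and $H>2\beta$. Let $\Sigma$ be a connected two-sided free boundary CMC surface with nonempty boundary. Suppose that $A=\Phi_\beta(v)$ and $h=\Phi_\beta'(v)$ for some $v\in(0,v_\beta]$. Then there is $f\in C^\infty(\Sigma)$ with
\[
\I(f)<\Phi_\beta''(v)\Big(\int_\Sigma f\Big)^2 .
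\]
\end{proposition}

\begin{proof}
Let $k$ correspond to $v$, and write $L=2\pi k\tau/\beta$. By \eqref{model},
\[
L^2/A=2\pi(1+k)\tau^2,\qquad h^2A/4=2\pi(1-k),\qquad\int_{\partial\Sigma}H>4\pi k\tau .
\]
Take $(x,\sigma)$ from Lemma \ref{lem.alg} and $f$ from Lemma \ref{lem.test}. Since $\chi(\Sigma)\le1$, equations \eqref{gauss} and \eqref{model} give
\[
\I(f)-\Phi_\beta''(v)\Big(\int_\Sigma f\Big)^2<2\pi D\le0 .
\]
Finally, approximate $f$ in $H^1$ by smooth functions.
\end{proof}

\section{Free boundary minimal surfaces of least area}

In this section $M$ satisfies the hypotheses of Theorem \ref{intro.width}. By \cite[Theorem 2.11]{FL}, it is diffeomorphic to a ball. We shall use the following standard consequence of the second variation of length, applied to a shortest geodesic to $\partial M$:
\begin{equation}\label{closed}
\parbox{0.84\textwidth}{at a point nearest to $\partial M$, a closed interior surface has mean curvature at least $2$ with respect to the normal pointing towards $\partial M$.}
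\end{equation}
Here the sign convention makes round spheres positively curved for the outward normal.

Let $X_t$ be the space of subsets of $M$ with perimeter at most $t$, with the distance $|E\triangle E'|$. It is compact, and $P$ is lower semicontinuous on it. An \emph{$\varepsilon$-chain} is a finite sequence of sets whose consecutive terms are at distance less than $\varepsilon$. Define
\[
w=\inf\{t:\text{for every $\varepsilon>0$, some $\varepsilon$-chain in $X_t$ joins $\emptyset$ to $M$}\}.
\]

\begin{lemma}\label{lem.width}
The least area of a properly embedded free boundary minimal surface in $M$ is at most $w$.
\end{lemma}

\begin{proof}
The proof is given in Appendix \ref{app}.
\end{proof}

Fix $\beta<1$. By a \emph{barrier} we mean a strictly concave $C^2$ function $\Phi\le\Phi_\beta$ on $(0,2v_\beta)$ that agrees with $\Phi_\beta$ near $0$ and has its maximum at some $v_*\le v_\beta$. We set $\Phi(0)=0$ and let $\Psi$ be the inverse of $\Phi|_{[0,v_*]}$. For $E\in X_{\Phi(v_*)}$, put
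\[
s(E)=|E|-\Psi(P(E)).
\]
This function is upper semicontinuous, and $s(\emptyset)=0$.

There are sets of arbitrarily small volume and perimeter with $s>0$. Indeed, for $p\in\partial M$, normal coordinates show that the ball $E_r$ of $M$ with center $p$ and radius $r$ has
\[
P(E_r)=2\pi r^2-\tfrac\pi2H(p)r^3+O(r^4),\qquad|E_r|=\tfrac{2\pi}3r^3-\tfrac\pi8H(p)r^4+O(r^5).
\]
Hence $P(E_r)^{3/2}=\sqrt{18\pi}\,|E_r|\big(1-\frac3{16}H(p)r+O(r^2)\big)$. Since $H(p)>2\beta$, comparison with \eqref{small} gives $s(E_r)>0$ for small $r$.

\begin{lemma}\label{lem.touch}
Let $E\ne M$ be a local maximum of $s$ on $X_{\Phi(v_*)}$ with $s(E)>0$, and put $v=\Psi(P(E))$. Then $v>0$, and the relative boundary of $E$ is a connected, properly embedded, free boundary CMC surface $\Sigma$ with $\partial\Sigma\neq\emptyset$. Moreover,
\begin{equation}\label{touch}
A=\Phi(v),\qquad h=\Phi'(v),\qquad\I(f)\ge\Phi''(v)\Big(\int_\Sigma f\Big)^2\quad\text{for all }f\in H^1(\Sigma).
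\end{equation}
\end{lemma}

\begin{proof}
Since $E\neq\emptyset,M$, we have $P(E)>0$, so $v>0$. Write $s_0=s(E)$, so that $|E|=v+s_0$. Every set $E'$ close to $E$ satisfies
\begin{equation}\label{above}
P(E')\ge\Phi(|E'|-s_0),
\end{equation}
with equality for $E'=E$. Otherwise we would have $E'\in X_{\Phi(v_*)}$ and $\Psi(P(E'))<|E'|-s_0$, that is, $s(E')>s_0$.

In particular, $E$ locally minimizes perimeter among sets of the same volume. By interior and boundary regularity \cite{GMT,Gruter} (see \cite[Section 2]{BR}), its relative boundary $\Sigma$ is a smooth, compact, properly embedded CMC surface meeting $\partial M$ orthogonally. Let $N$ point out of $E$. Every smooth function on $\Sigma$ is the normal component of a vector field on $M$ tangent to $\partial M$. Differentiating \eqref{above} once and twice along the flow of such a field gives \eqref{touch}. Note that $h\ge0$, because $v\le v_*$.

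The characteristic function of each component of $\Sigma$ has $\I<0$. For a component with boundary this follows from $\Ric\ge0$ and $\II>0$. For a closed component it follows from $\Ric\ge0$ and \eqref{closed}, which gives $S\not\equiv0$. If there were two components, a locally constant function of mean zero would contradict \eqref{touch}. So $\Sigma$ is connected.

Suppose that $\Sigma$ is closed. By \eqref{closed} and $h\ge0$, the set $E$ is the side of $\Sigma$ that does not contain $\partial M$. Then $(\star)$ and \eqref{small} give
\[
P(E)^3\ge18\pi|E|^2>18\pi v^2>\Phi(v)^3=P(E)^3,
\]
which is absurd.
\end{proof}

\begin{lemma}\label{lem.exist}
If $\Phi$ is a barrier with $\max\Phi<w$, there are $v\in(0,v_*]$ and a surface $\Sigma$ as in the conclusion of Lemma \ref{lem.touch}.
\end{lemma}

\begin{proof}
Let $t=\Phi(v_*)<w$. Choose $\varepsilon>0$ such that no $\varepsilon$-chain in $X_t$ joins $\emptyset$ to $M$. Let $U$ consist of the sets that are joined to $\emptyset$ by an $\varepsilon$-chain in $X_t$. Then $U$ is open and closed in $X_t$, it contains $E_r$ for small $r$, and $M\notin U$. So $s$ has a positive maximum on $U$, and Lemma \ref{lem.touch} applies to any maximizer.
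\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm.width}
Let $M^3$ be compact and connected, with $\Ric\ge0$, $\II>0$, $H\ge2$ and $(\star)$. The least area of a properly embedded free boundary minimal surface in $M$ is at most $\pi$. It equals $\pi$ if and only if $M$ is isometric to $\bar B^3$.
\end{theorem}

\begin{proof}
If $w>\pi$, choose $\beta<1$ with $\pi/\beta^2<w$. Lemma \ref{lem.exist} with $\Phi=\Phi_\beta$ then contradicts Proposition \ref{prop.cap}. Therefore $w\le\pi$, and Lemma \ref{lem.width} gives the inequality. In $\bar B^3$ the least area is $\pi$, by \cite{FS}.

Suppose now that the least area is $\pi$, so that $w=\pi$. For small $\delta>0$, consider the barrier
\[
\Phi(v)=\Phi_\beta(v)-(v-\tfrac{2\pi}3+\delta)_+^3 .
\]
For $\beta=1$ this function has maximum less than $\pi$. Hence we can fix $\beta\in(1-\delta,1)$ with $\max\Phi<\pi$. Let $v_\delta$ and $\Sigma_\delta$ be given by Lemma \ref{lem.exist}. Proposition \ref{prop.cap} excludes $v_\delta\le\frac{2\pi}3-\delta$. So, as $\delta\to0$,
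\[
v_\delta\to\tfrac{2\pi}3,\qquad A\to\pi,\qquad h\to0,\qquad\Phi''(v_\delta)\to-\tfrac8{3\pi}.
\]

Write $L=2\tau\sqrt{\pi A}$. Choose $(x,\sigma)$ by Lemma \ref{lem.alg} with $k=1$, and let $f$ be given by Lemma \ref{lem.test}. From \eqref{touch}, \eqref{gauss} and $H\ge2$ we obtain
\begin{align*}
\frac1{4\pi}\int_{\Sigma_\delta}&(R+|\mathring S|^2)f^2+(1-\chi(\Sigma_\delta))x^2\\
&\le x^2+\frac{2(1-x)\tau^2}\sigma-2\tau\sqrt{\frac A\pi}+\frac{|\Phi''(v_\delta)|A^2}{8\pi}\sigma^2(1+x)^2\\
&\le\tau\big(o(1)-c_0\min\{1,(\tau-1)^2\}\big).
\end{align*}
The left side is nonnegative. Hence $\tau\to1$, and so $x\to1/2$. Since $f\ge x$, it follows that $\Sigma_\delta$ is a disk for small $\delta$, that $L\to2\pi$, and that
\[
\int_{\Sigma_\delta}(R+|S|^2)\to0 .
\]

The second fundamental forms of the $\Sigma_\delta$ are uniformly bounded. Otherwise, rescaling at points of maximal curvature would produce a nonflat minimal surface with zero total curvature, either in $\R^3$ or with free boundary in a half-space. Thus a subsequence converges smoothly to a totally geodesic free boundary immersion of a disk $\Delta$, with area $\pi$ and boundary length $2\pi$, along which $R=0$.

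Strict convexity of $\partial M$ makes this immersion proper. Being a limit of embeddings, it has no transverse self-intersections, and tangent totally geodesic sheets coincide. So it is a finite covering of an embedded surface, and the covering is trivial because $\chi(\Delta)=1$. In dimension three, $\Ric\ge0$ and $R=0$ force the curvature tensor to vanish. Hence $\Delta$ is flat. It realizes equality in the isoperimetric inequality for flat disks, so it is isometric to the Euclidean unit disk.

The disk $\Delta$ cuts $M$ into two half-balls. We apply the following result of Mazet and Mendes \cite[Theorem 1.4]{MM}. Suppose that a Riemannian half-ball has $\Ric\ge0$, that one face has $H\ge2$, and that the other face is totally geodesic, isometric to the unit disk, and orthogonal to the first. Then it is the Euclidean unit half-ball. Applying this to both sides of $\Delta$, we conclude that $M$ is isometric to $\bar B^3$.
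\end{proof}

Changing the class on which $s$ is maximized gives the comparison of profiles.

\begin{corollary}\label{cor.profile}
Under the hypotheses of Theorem \ref{thm.width}, we have
\[
I_M(v)\le\Phi_1(\min\{v,2\pi/3\})\le\pi\quad\text{for }0<v<|M|.
\]
\end{corollary}

\begin{proof}
If this fails at $v_0$, then $I_M(v_0)>\Phi_\beta(\min\{v_0,v_\beta\})$ for some $\beta<1$. Take $\Phi=\Phi_\beta$ and maximize $s$ over the sets in $X_{\pi/\beta^2}$ of volume at most $v_0$. The maximum is positive. A maximizer $E$ has $P(E)\le\Phi_\beta(\min\{|E|,v_\beta\})$, so $|E|<v_0$. Thus $E$ is a local maximum of $s$ on $X_{\pi/\beta^2}$, and Lemma \ref{lem.touch} contradicts Proposition \ref{prop.cap}.
\end{proof}

\begin{remark}\label{rem.star}
Condition $(\star)$ was used only in the last paragraph of the proof of Lemma \ref{lem.touch}. Without it, the maximizer of $s$ might be a closed CMC surface surrounding a sharp interior cone point, on which the hypothesis $H\ge2$ has no direct effect. We know of no example in which the conclusion of Theorem \ref{thm.width} fails when $(\star)$ is dropped.
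\end{remark}

\section{Free boundary disks in mean convex domains}

Now let the ambient space be a smooth domain $\Omega\subset\R^3$. Suppose that $\Sigma$ is minimal of index at most one, or is a stable CMC surface. Then there is a smooth function $\psi>0$ such that
\begin{equation}\label{hyper}
\I(f)\ge0\quad\text{whenever}\quad\int_\Sigma f\psi=0 .
\end{equation}
In the first case $\psi$ is a first eigenfunction of $\I$, and in the second $\psi=1$.

The following inequality needs no assumption on $\partial\Omega$. Its proof combines the conformal metric of Barbosa and do Carmo \cite{BdC} with the transplantation method of Szeg\H o and Bandle \cite{Bandle}. The use of radial ground states and a Riccati comparison follows work of Provenzano and Savo on the Neumann problem \cite{PS}.

\begin{proposition}\label{prop.4pi}
If a free boundary CMC disk $\Sigma$ in $\Omega$ satisfies \eqref{hyper}, then
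\[
\int_{\partial\Sigma}H+\frac{h^2A}2\le4\pi .
\]
\end{proposition}

\begin{proof}
Put $m=\frac12\int_\Sigma|S|^2$ and $b=\int_{\partial\Sigma}\II(N,N)$. Since $2K=h^2-|S|^2$, the Gauss--Bonnet theorem shows that the left side equals $2\pi+m+b$. So we must prove that $m+b\le2\pi$.

Identify $\Sigma$ conformally with $\bar\D$, write its metric as $e^{2u}|dz|^2$, and let $\gamma=\frac12|S|^2e^{2u}$. Then $\gamma=\gamma_1+\gamma_2$, where $\gamma_1=\frac14h^2e^{2u}$ and $\gamma_2=|\varphi|^2e^{-2u}$ for a holomorphic function $\varphi$, a multiple of the Hopf differential. The Gauss equation reads $-\Delta u=\gamma_1-\gamma_2$. By convexity of the logarithm of a sum of exponentials, for every $\varepsilon>0$,
\[
\Delta\log(\gamma+\varepsilon)\ge-\frac{2(\gamma_1-\gamma_2)^2}{\gamma+\varepsilon}\ge-2(\gamma+\varepsilon).
\]
Thus the metric $(\gamma+\varepsilon)|dz|^2$ has curvature at most one. Bol's inequality \cite{Bandle} says that a disk of area $a$ in such a metric has squared perimeter at least $a(4\pi-a)$. We apply it to $\{|z|<r\}$, let $\varepsilon\to0$, and use the Cauchy--Schwarz inequality. For $a(r)=\int_{|z|<r}\gamma$ this gives
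\begin{equation}\label{bol}
2\pi ra'\ge a(4\pi-a).
\end{equation}
The same holds in any of the conformal coordinates $z_p=(z-p)/(1-\bar pz)$, $p\in\D$. We write $a_p$ for the corresponding function.

For $F=\phi(|z_p|)\,z_p/|z_p|$ with $\phi$ real, the sum $\I(\operatorname{Re}F)+\I(\operatorname{Im}F)$ equals
\[
q_p(\phi)=2\pi\int_0^1\Big(\phi'^2+\frac{\phi^2}{r^2}\Big)r\,dr-2\int_0^1\phi^2\,da_p-b\,\phi(1)^2 .
\]
Let $\phi_p$ be the minimizer of $q_p$ subject to $\int_0^1\phi^2r\,dr=1$ that is positive on $(0,1]$, and let $F_p$ be the associated map.

The measures $da_p$ depend weakly continuously on $p\in\bar\D$, if we set $da_p=m\delta_1$ for $|p|=1$. They have uniformly bounded densities on $[0,\frac12]$. Since the minimizer is unique, the functions $\phi_p$ are uniformly bounded and depend continuously on $p\in\bar\D$, locally uniformly on $(0,1]$. By dominated convergence, the map $p\mapsto\int_\Sigma F_p\psi$ extends continuously to $\bar\D$, and on the unit circle it is a negative multiple of $p$. Hence it vanishes at some $p\in\D$. For this $p$, \eqref{hyper} gives $q_p(\phi_p)\ge0$.

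Drop the index $p$ and put $Y=2\pi r\phi'/\phi$. The Euler--Lagrange equation, whose eigenvalue is nonnegative, gives
\[
Y(0^+)=2\pi,\qquad Y(1)=b,\qquad rY'\le2\pi-\frac{Y^2}{2\pi}-2ra' .
\]
By \eqref{bol}, the function $Z=Y+a-2\pi$ satisfies
\[
2\pi rZ'\le(2\pi-a)^2-Y^2=-(Y+2\pi-a)Z .
\]
Near $r=0$, $Z$ is bounded and $Y+2\pi-a\to4\pi$. An integrating factor therefore shows that $Z\le0$. At $r=1$ this is $b+m\le2\pi$.
\end{proof}

\begin{theorem}\label{thm.disk}
Let $\Omega\subset\R^3$ be a smooth bounded domain with $H\ge2$. Let $\Sigma$ be a properly embedded free boundary disk that is either minimal of index at most one, or a stable CMC surface. With $k=2/\sqrt{4+h^2}$, we have
\[
L(\partial\Sigma)\le2\pi-\frac{h^2A(\Sigma)}4\qquad\text{and}\qquad A(\Sigma)\le\frac{2\pi k^2}{1+k}\le\pi .
\]
If $A(\Sigma)=\pi$, then $\Omega$ is a unit ball and $\Sigma$ is an equatorial disk.
\end{theorem}

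\begin{proof}
Put $y=h^2A/8\pi$. Proposition \ref{prop.4pi} gives $L\le2\pi(1-y)$, which is the first inequality and implies $y<1$. Since $K\le h^2/4$, Bol's inequality gives $L^2\ge2\pi A(2-y)$. Hence
\[
A\le\frac{2\pi(1-y)^2}{2-y}.
\]
For fixed $h$, the right side is nonincreasing in $A$ while $y<1$. Equality holds for $A=2\pi k^2/(1+k)$, where $y=1-k$. This proves the area bound.

If $A=\pi$, then $h=0$ and $L^2=4\pi A$. Equality in the isoperimetric inequality for minimal disks forces $\Sigma$ to be a planar round unit disk. On either side of $\Sigma$, consider the spherical caps spanning $\partial\Sigma$ with height less than $1$. They are transverse to $\partial\Omega$ along $\partial\Sigma$, and their interiors lie in $\Omega$ when the height is small. As the height increases, they cannot touch $\partial\Omega$ at an interior point, because their mean curvature is less than $2$. So $\Omega$ contains the unit ball with equator $\partial\Sigma$. This ball touches $\partial\Omega$ from inside and $H\ge2$, so the strong maximum principle shows that it equals $\Omega$.
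\end{proof}

\begin{remark}
Both inequalities of Theorem \ref{thm.disk} are equalities for all free boundary spherical caps in $\bar B^3$. When $\Omega$ is a ball topologically, min-max theory provides an embedded free boundary minimal disk under mean convexity alone \cite{SSWZ}; see \cite{Franz} for the index estimate.
\end{remark}

\appendix
\section{Proof of Lemma \ref{lem.width}}\label{app}

Let $\omega$ be the infimum of $\sup_\theta P(E_\theta)$ over the $L^1$-continuous paths $E_\theta$ from $\emptyset$ to $M$ without concentration of mass. This last condition means that the perimeter of $E_\theta$ in small balls is small, uniformly in $\theta$ and in the center. Such paths define one-parameter sweepouts by relative cycles modulo two. The min-max theorem \cite{LZ,GLWZ} therefore gives a free boundary minimal surface of area at most $\omega$, which is properly embedded because $\II>0$. It suffices to prove that $\omega\le w$. The argument is a simple version of the interpolation lemmas in \cite{Zhou,CL}.

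Fix $t>w$ and $\delta\in(0,1)$. Constants $C$ depend only on $M$ and $t$. Balls are taken in a fixed extension of $M$ and intersected with $M$. Put $r=(\delta/\Lambda)^{1/3}$, where $\Lambda$ is so large that $r^2\le\delta$, $1/(\Lambda r)\le\delta$, and $2r$ is below the injectivity radius.

Take a $(1/\Lambda)$-chain in $X_t$ from $\emptyset$ to $M$. Replace each term $E$ by a minimizer $\hat E$ of $P(\cdot)+\Lambda|\cdot\triangle E|$. This fixes $\emptyset$ and $M$, and gives $P(\hat E)\le t$ and $|\hat E\triangle E|\le t/\Lambda$. Comparing $\hat E$ with $\hat E\setminus B$, we get
\begin{equation}\label{density}
P(\hat E;B)\le C(r^2+\Lambda r^3)\le C\delta
\end{equation}
for every ball $B$ of radius at most $2r$.

Let $F,F'$ be consecutive terms of the new chain, so that $|F\triangle F'|\le C/\Lambda$. Cover $M$ by balls $B(p_i,r)$ whose doubles have bounded overlap. By the coarea formula we can choose $r_i\in(r,2r)$ such that the spheres bounding $B_i=B(p_i,r_i)$ carry no perimeter of $F$ or $F'$, and
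\[
\sum_i\mathcal H^2\big(\partial B_i\cap(F\triangle F')\big)\le\frac{C}{\Lambda r}\le C\delta .
\]
Here sets are identified with their points of density one.

Put $C_i=B_i\setminus\bigcup_{j<i}B_j$ and $d_i=P(F';C_i)-P(F;C_i)$. For a set of indices $J$, let $F_J$ agree with $F'$ on $\bigcup_{i\in J}C_i$ and with $F$ elsewhere. Then
\[
P(F_J)\le P(F)+\sum_{i\in J}d_i+C\delta .
\]
Add the indices one at a time, in increasing order of $d_i$. The partial sums never exceed $\max\{0,P(F')-P(F)\}$, so $P(F_J)\le t+C\delta$ at every step.

To pass from $F_J$ to $F_{J\cup\{i\}}$, use the set that agrees with $F_{J\cup\{i\}}$ in $B(p_i,\theta)$ and with $F_J$ outside, for $0\le\theta\le r_i$. By \eqref{density}, its perimeter is at most $t+C\delta$. Its perimeter measure is bounded by the sum of those of $F$ and $F'$, the area measures of finitely many fixed spheres, and that of one moving sphere. So there is no concentration of mass.

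Concatenating these paths gives $\omega\le t+C\delta$. Let $\delta\to0$ and then $t\to w$. \qed

\end{document}
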